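# A short proof of the Vogelius–Xiao finiteness theorem for non-scattering Herglotz waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogelius and Xiao proved that, for several classes of admissible star-shaped planar domains, a fixed Herglotz density has only finitely many non-scattering wave numbers. We give a short proof. Testing Green's identity with a narrow beam shows that the two ends of a chord carry the same intensity. One weighted integration then forces the density to vanish. The original side conditions turn out to be unnecessary: for refractive index $q>1$, the centred disks are the only admissible exceptions.

## 1. Introduction

Write $\mathbf e_\theta=(\cos\theta,\sin\theta)$ and $\mathbf e_\theta^\perp=\mathbf e_{\theta+\pi/2}$. Let
$$\Omega=\{r\mathbf e_\theta:0\le r<\rho(\theta)\},$$
where $\rho$ is positive, $2\pi$-periodic and $C^2$. Fix a constant $q>0$, $q\ne1$, and put $n=\sqrt q$. A $2\pi$-periodic density $\phi\in C^1$ defines the Herglotz waves
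$$v_k(x)=\int_0^{2\pi}\phi(t)e^{ik\,\mathbf e_t\cdot x}\,dt .$$
A wave number $k>0$ is *non-scattering* if some $u\in H^1(\Omega)$ satisfies
$$\Delta u+k^2qu=0\ \text{ in }\Omega,\qquad u=v_k,\quad \partial_\nu u=\partial_\nu v_k\ \text{ on }\partial\Omega. \tag{1}$$
For $q>1$, the function $\rho$ is *admissible* if $(\log\rho)''<n/(1+n)$ everywhere.

### Known results

A disk centred at the origin has infinitely many non-scattering wave numbers for each density $e^{ijt}$, whereas a nearly circular proper ellipse has only finitely many; see [1]. The main theorem of Vogelius and Xiao [2, Theorem 5] is the following.

> Let $q>1$ and let $\rho$ be admissible. Suppose that $\rho'\neq0$ a.e., and that $\rho'(\theta)=0$ if and only if $\rho'(\theta+\pi)=0$. Suppose also that either (i) $\operatorname{sgn}\rho'(\theta)=\operatorname{sgn}\rho'(\theta+\pi)$ for all $\theta$, or (ii) $|\rho''(\theta)|+|\rho''(\theta+\pi)|>0$ whenever $\rho'(\theta)=0$. Then every nonzero $\phi\in C^1$ has at most finitely many non-scattering wave numbers.

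Theorems 4 and 6 of [2] reach this conclusion under other side conditions on an admissible $\rho$ and on $\phi$. Theorems 1–3 of [2] treat certain ellipses and off-centre disks. Xiao [3] extended the method to $q<1$ and to more ellipses with a focus at the origin. I know of no proof of the quoted theorem other than that in [2].

### What is new

**Theorem A.** *Let $q>1$ and let $\rho$ be admissible and non-constant. Then every nonzero $\phi\in C^1$ has at most finitely many non-scattering wave numbers.*

This contains Theorems 4, 5 and 6 of [2] and removes their side conditions. The proof gives a little more. Define
$$\alpha=\arctan\frac{\rho'}{\rho},\qquad \beta=\arcsin\frac{\sin\alpha}{n},\qquad T_\pm(\theta)=\theta-\alpha(\theta)\pm\beta(\theta),$$
and consider the hypothesis
$$|\sin\alpha|<n,\qquad T_+'>0,\qquad T_-'>0\qquad\text{everywhere}. \tag{H}$$

**Theorem B.** *Let $\rho$ be non-constant and satisfy* (H). *If $q<1$, assume also that $\rho'(\theta_0)=\rho'(\theta_0+\pi)=0$ for some $\theta_0$. Then every nonzero $\phi\in C^1$ has at most finitely many non-scattering wave numbers.*

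Theorem B implies Theorem A, and it implies Theorems 1–3 of [2] for all $q\neq1$.

The proof in [2] applies two-dimensional stationary phase to an integral and three of its derivatives. It then analyses a Vandermonde system case by case, follows sequences of intervals to a critical point of $\rho$, and compares second derivatives there. We replace these steps by one balance law (Lemma 1) and one integration. **Sections 2–4 are a complete proof of the quoted theorem.** Sections 5 and 6 are needed only for the other statements.

The starting identity (3) and the idea of letting $k\to\infty$ come from [1, 2]. The maps $T_\pm$ are the inverses of the stationary-point maps of [2], and Lemma 1 is a geometric counterpart of [2, Corollary 3.5]. The beams are a constant-coefficient variant of classical Gaussian beams [4]. No result of [1–3] is used in the proofs.

## 2. Rays

Put $x(\theta)=\rho(\theta)\mathbf e_\theta$ and $\omega=\theta-\alpha$. Then $x'=(\rho/\cos\alpha)\,\mathbf e_\omega^\perp$. Hence the outer normal $\nu$ and the arclength $s$ satisfy
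$$\nu=\mathbf e_\omega,\qquad \frac{d\theta}{ds}=\frac{\cos\alpha}{\rho},\qquad \frac{d\rho}{ds}=\sin\alpha .$$
Thus $\alpha$ is the angle of incidence of a radial ray, $\beta$ is its angle of refraction, and $T_\pm=\omega\pm\beta$. Set
$$\kappa=\frac{d\beta}{d\alpha}=\frac{\cos\alpha}{n\cos\beta}.$$
If $q>1$, then $0<\kappa\le 1/n<1$. If $q<1$, then $\kappa\ge1/n>1$. Since
$$T_\pm'=1-(1\mp\kappa)\alpha',\qquad \alpha'=(\log\rho)''\cos^2\alpha,$$
admissibility implies (H) when $q>1$.

From now on assume (H). It has two immediate consequences.

**(a)** We have $\omega'=(T_+'+T_-')/2>0$, so $\Omega$ is convex. An oriented line meeting $\Omega$ therefore crosses $\partial\Omega$ transversally, at one entry point and one exit point.

**(b)** The maps $T_\pm$ are increasing diffeomorphisms of $\mathbb R$ that commute with translation by $2\pi$ and fix every zero of $\alpha$. So $\operatorname{sgn}\alpha$ is constant on the closed interval between $\theta$ and $T_\pm(\theta)$.

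The *moment* of an oriented line $\ell$ with direction $\mathbf e_t$ is the constant value of $x\cdot\mathbf e_t^\perp$ on $\ell$. The reversed line $-\ell$ has the opposite moment.

The *ray* $\ell_\pm(\theta)$ is the line through $x(\theta)$ with direction $\mathbf e_{T_\pm(\theta)}$. It exits $\Omega$ at $x(\theta)$, since $\cos\beta>0$. Its moment is
$$L_\pm=\rho\sin(\alpha\mp\beta)=(1\mp\kappa)\,\rho\sin\alpha\cos\beta . \tag{2}$$
Define its *intensity* to be
$$I_\pm=\frac{m_\pm|\phi|^2}{T_\pm'},\qquad\text{where}\quad m_\pm=\frac{(1\pm\kappa)^2}{\kappa}>0 .$$

For an oriented line $\ell$ that meets $\Omega$ and misses the origin, put $I(\ell)=I_\pm(\theta)$ if $\ell=\ell_\pm(\theta)$, and $I(\ell)=0$ if $\ell$ is not a ray. This is unambiguous. The exit point determines $\theta$, and the direction then determines the sign, because $\beta(\theta)\ne0$ by (2).

## 3. The balance law

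Suppose that $\phi\not\equiv0$ has infinitely many non-scattering wave numbers. For each of them, (1) and Green's formula give
$$\int_{\partial\Omega}(v_k\,\partial_\nu w-w\,\partial_\nu v_k)\,ds=0 \tag{3}$$
for all plane waves $w=e^{ikn\,\mathbf e_t\cdot x}$, and hence for their superpositions. We make two reductions.

First, for fixed $t$ the left side of (3) is entire in $k$. If the wave numbers have a finite accumulation point, then (3) holds for all $k$. So in every case (3) holds along a sequence $k\to\infty$.

Second, the family of plane waves is closed under conjugation, so (3) also holds for $\operatorname{Re}v_k$ and $\operatorname{Im}v_k$. These are Herglotz waves with densities $(\phi+\phi^*)/2$ and $(\phi-\phi^*)/(2i)$, where $\phi^*(t)=\overline{\phi(t+\pi)}$. At least one of these densities is nonzero. We may therefore assume $\phi=\phi^*$, so that
$$v_k\text{ is real}\qquad\text{and}\qquad |\phi(\theta+\pi)|=|\phi(\theta)|. \tag{4}$$

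**Lemma 1.** *If $\ell$ meets $\Omega$ and misses the origin, then $I(\ell)=I(-\ell)$.*

*Proof.* **The incident wave.** Uniformly on $\partial\Omega$, as $k\to\infty$,
$$\sqrt k\,v_k=\sum_\pm A_\pm e^{\mp ik\rho}+o(1),\qquad \frac{\partial_\nu v_k}{\sqrt k}=\sum_\pm(\mp i\cos\alpha)A_\pm e^{\mp ik\rho}+o(1), \tag{5}$$
where $A_-=\overline{A_+}=\sqrt{2\pi/\rho}\;e^{-i\pi/4}\phi(\theta)$. This is the classical formula
$$\sqrt{\frac{r}{2\pi}}\int_0^{2\pi}f(t)e^{ir\cos(t-\theta)}dt=f(\theta)e^{i(r-\pi/4)}+f(\theta+\pi)e^{-i(r-\pi/4)}+o(1)$$
applied to $f=\phi$ and $f=\phi\,\mathbf e_t$. It holds uniformly in $\theta$ for every periodic $f\in C^1$. Indeed, for trigonometric polynomials it is the usual asymptotic formula for Bessel functions. These polynomials are dense in $C^1$, and van der Corput's lemma bounds the left side by $C\|f\|_{C^1}$ [5, Ch. VIII, §1].

**The beam.** Let $\ell$ have direction $\mathbf e_t$ and moment $L$. Use the coordinates $z=x\cdot\mathbf e_t$ and $y=x\cdot\mathbf e_t^\perp-L$, so that $\ell=\{y=0\}$. Fix $g\in C_c^\infty(\mathbb R)$ with $g\ge0$ and $\int g=1$. For large $k$,
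$$w_k=\int g(\tau)\exp\Big(i\sqrt k\,\tau y+iz\sqrt{k^2q-k\tau^2}\Big)d\tau$$
is a superposition of the plane waves allowed in (3).

On the support of $g$, the square root equals $kn-\tau^2/(2n)+O(1/k)$, with the error measured in $C^2$. Put
$$W(Y,z)=\int g(\tau)e^{i\tau Y-iz\tau^2/(2n)}d\tau .$$
Two integrations by parts in $\tau$ give, on $\overline\Omega$,
$$\begin{gathered}
w_k=e^{iknz}\big(W(\sqrt k y,z)+r_k\big),\qquad \nabla w_k=ikn\,e^{iknz}\big(W(\sqrt k y,z)\,\mathbf e_t+\tilde r_k\big),\\
|W(\sqrt ky,z)|+\sqrt k\,|r_k|+\sqrt k\,|\tilde r_k|\le \frac{C}{1+ky^2}.
\end{gathered} \tag{6}$$

So with $w=w_k$, the integrand in (3) is $O\big(\sqrt k/(1+ky^2)\big)$. By (a), $y$ has exactly two zeros on $\partial\Omega$, both simple. This majorant therefore has bounded integral, and it tends to zero uniformly away from the two zeros.

Let $J_k(\ell)$ be the part of the integral (3) over a small fixed arc around the exit point of $\ell$. Reversing $\ell$ replaces $(y,z)$ by $(-y,-z)$, and hence $w_k$ by $\overline{w_k}$. Since $v_k$ is real, the arc around the entry point contributes $\overline{J_k(-\ell)}$. Thus, along our sequence,
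$$J_k(\ell)+\overline{J_k(-\ell)}\to0. \tag{7}$$

**The contribution of the exit point.** By (5) and (6),
$$J_k(\ell)=i\sum_\pm\sqrt k\int B_\pm\,W(\sqrt ky,z)\,e^{ik\Phi_\pm}\,ds+o(1),$$
where
$$B_\pm=\big(n\cos(t-\omega)\pm\cos\alpha\big)A_\pm,\qquad \Phi_\pm=nz\mp\rho .$$
Measure $s$ from the exit point, write a dot for $d/ds$, and substitute $s=S/\sqrt k$. Taylor's formula and dominated convergence, with majorant $C/(1+S^2)$, give
$$J_k(\ell)=i\sum_\pm B_\pm e^{ik\Phi_\pm}\int_{\mathbb R}W(\dot yS,z)\,e^{i\ddot\Phi_\pm S^2/2}\,e^{i\sqrt k\,\dot\Phi_\pm S}\,dS+o(1). \tag{8}$$
All coefficients in (8) are evaluated at the exit point $x(\theta)$.

A term with $\dot\Phi_\pm\ne0$ tends to zero by the Riemann–Lebesgue lemma. Along $\partial\Omega$ we have
$$\dot\Phi_\pm=n\big(\sin(t-\omega)\mp\sin\beta\big).$$
At the exit point $\cos(t-\omega)>0$, so $\dot\Phi_\pm$ vanishes there exactly when $\ell=\ell_\pm(\theta)$. This happens for at most one sign, and for that sign
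$$\ddot\Phi_\pm=-\frac{n\cos\alpha\cos\beta}{\rho}\,T_\pm'\neq0,\qquad |B_\pm|^2=\frac{2\pi}{\rho}(n\cos\beta\pm\cos\alpha)^2|\phi|^2 .$$
Consequently $|B_\pm|^2/|\ddot\Phi_\pm|=2\pi I(\ell)$.

Now insert the definition of $W$ into (8) and use Fresnel's formula
$$\int e^{i\xi S+icS^2/2}\,dS=\sqrt{2\pi i/c}\;e^{-i\xi^2/(2c)}\qquad(c\in\mathbb R\setminus\{0\}),$$
valid as an identity of tempered distributions in $\xi$. We obtain
$$|J_k(\ell)|^2\to4\pi^2I(\ell)\,\Big|\int g(\tau)e^{i\mu\tau^2}d\tau\Big|^2 ,$$
where $\mu=\mu(\ell)$ is real and independent of $g$. If $\ell$ is not a ray, the same holds with limit $0$. By (7), the limits for $\ell$ and $-\ell$ are equal. Shrinking the support of $g$ to $\{0\}$ gives $I(\ell)=I(-\ell)$. ∎

## 4. Proof of the Vogelius–Xiao theorem

Let $q>1$, and assume that the open set $\{\alpha\ne0\}=\{\rho'\neq0\}$ is dense. Apart from (H), this is the only hypothesis on $\rho$ that we need. We show that $\phi\equiv0$, which is a contradiction.

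The rays with direction $\mathbf e_t$ are $\ell_\pm(T_\pm^{-1}t)$. Their total intensity is the continuous function
$$M(t)=\sum_\pm I_\pm(T_\pm^{-1}t).$$
By (b) and (2), both of their moments have the sign of $\alpha(t)$. If $\alpha(t)\alpha(t+\pi)\ne0$, summing Lemma 1 over the lines with direction $\mathbf e_t$ gives
$$M(t)=M(t+\pi). \tag{9}$$
By density, (9) holds for all $t$. Moreover,
$$M(t)=0\qquad\text{if }\ \alpha(t)\alpha(t+\pi)>0. \tag{10}$$
Indeed, in that case the reverse of a ray with direction $\mathbf e_t$ has a moment of the wrong sign to be a ray.

**Step 1: points $c$ with $\alpha(c)=\alpha(c+\pi)\ne0$.** At such a point $T_\pm(c+\pi)=T_\pm(c)+\pi$. By (b), both $\alpha(t)$ and $\alpha(t+\pi)$ have the sign of $\alpha(c)$ for $t$ in the closed interval between $c$ and $T_\pm(c)$. By (10), $M$ vanishes on that interval. In particular $I_+(c)=0$, so $\phi(c)=0$.

**Step 2: points where $\alpha(\theta)\neq\alpha(\theta+\pi)$.** Let $(a,b)$ be a component of this open set. It is bounded, because $\alpha(\theta)-\alpha(\theta+\pi)$ changes sign under translation by $\pi$.

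At each endpoint $c$ we have $\alpha(c)=\alpha(c+\pi)$. So either $T_\pm(c)=c$, or $M$ vanishes between $c$ and $T_\pm(c)$ by Step 1. When integrating the two nonnegative terms of $M$ over $(a,b)$, we may therefore move the limits to $T_\pm(a)$ and $T_\pm(b)$. Substituting $t=T_\pm(\theta)$ gives, for any real $\lambda$,
$$\int_a^bM(t)e^{-\lambda t}dt=\int_a^b|\phi(\theta)|^2e^{-\lambda\theta}E(\alpha(\theta))\,d\theta,\qquad E(\alpha)=\sum_\pm m_\pm e^{\lambda(\alpha\mp\beta)} .$$
Here $\beta$ and $m_\pm$ are regarded as smooth functions of $\alpha$. The same identity holds on $(a+\pi,b+\pi)$. Comparing the two by means of (4) and (9), we get
$$\int_a^b|\phi(\theta)|^2e^{-\lambda\theta}\,\big[E(\alpha(\theta))-E(\alpha(\theta+\pi))\big]\,d\theta=0. \tag{11}$$

The two terms of $E$ have logarithmic derivatives
$$\frac{d\log m_\pm}{d\alpha}+\lambda(1\mp\kappa),\qquad\text{where }1\mp\kappa\ge1-\frac1n>0 .$$
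For large $\lambda$, the function $E$ is therefore strictly increasing on the compact range of $\alpha$. The bracket in (11) then has a fixed strict sign on $(a,b)$, so $\phi=0$ there.

By Steps 1 and 2, $\phi$ vanishes on the dense set $\{\alpha\ne0\}$. Hence $\phi\equiv0$. ∎

## 5. The remaining cases of Theorems A and B

### 5.1. The case $q<1$

Assume again that $\{\alpha\ne0\}$ is dense, and let $\alpha(\theta_0)=\alpha(\theta_0+\pi)=0$. Put
$$N(t)=\sum_\pm\big(L_\pm|L_\pm|I_\pm\big)(T_\pm^{-1}t).$$
Reversal changes the sign of the moment, so the argument for (9) gives $N(t+\pi)=-N(t)$.

Let $f$ be the $\pi$-periodic function with $f(t)=t$ on $[\theta_0,\theta_0+\pi)$. Since $T_\pm$ fix the points of $\theta_0+\pi\mathbb Z$, we have $f(T_+)-f(T_-)=2\beta$. Since $\kappa>1$, formula (2) gives
$$m_\pm L_\pm|L_\pm|=\mp h\operatorname{sgn}\alpha,\qquad h=\frac{(1-\kappa^2)^2}{\kappa}\rho^2\sin^2\alpha\cos^2\beta .$$
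Substituting $t=T_\pm(\theta)$ in the two terms of $N$, we find
$$0=\int_0^{2\pi}fN\,dt=-2\int_0^{2\pi}h\,|\beta|\,|\phi|^2\,d\theta .$$
So $\phi$ vanishes on $\{\alpha\neq0\}$, and again $\phi\equiv0$. ∎

### 5.2. Boundaries containing a circular arc

If $\{\alpha\ne0\}$ is not dense, then $\rho$ is constant on an interval. The next lemma therefore completes the proofs of Theorems A and B. It uses the Taylor-expansion method familiar from corner scattering [6, 7].

**Lemma 2.** *Suppose that $\rho$ equals a constant $R$ on an interval, but not everywhere. Then a nonzero $\phi$ has no non-scattering wave number.*

*Proof.* Suppose that (1) holds. Taking real or imaginary parts, we may assume that $u$ and $v=v_k\not\equiv0$ are real. Choose $\theta_*$ such that $\rho=R$ just to the left of $\theta_*$, while $\rho(\theta_l)\ne R$ for some sequence $\theta_l\downarrow\theta_*$.

The Cauchy–Kovalevskaya theorem gives a real-analytic function $U$ on a small disk $D$ about $R\mathbf e_{\theta_*}$ with
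$$(\Delta+k^2q)U=k^2(1-q)v,\qquad U=\partial_rU=0\ \text{ on }\{r=R\}.$$
In particular $U\not\equiv0$ and $(\Delta+k^2)(\Delta+k^2q)U=0$. The function $u-v$ solves the same Cauchy problem along the circular arc. By Holmgren's uniqueness theorem and analyticity, $U=u-v$ on the connected set $D\cap\Omega$. Hence $U$ and $\nabla U$ also vanish on $D\cap\partial\Omega$.

Use the coordinates $X=R(\theta-\theta_*)$ and $Y=r-R$. Let $P(X,Y)\neq0$ be the lowest homogeneous term of the Taylor series of $U$, and let $d$ be its degree. The lowest-order part of the fourth-order equation for $U$ reads
$$(\partial_X^2+\partial_Y^2)^2P=0. \tag{12}$$

The points $x(\theta_l)$ have coordinates $(X_l,Y_l)$ with $0\ne Y_l=o(X_l)$, because $\rho'(\theta_*)=0$. The function $U(X_l,\cdot)$ has zeros of order at least two at $0$ and at $Y_l$. By Rolle's theorem, for each $j\le3$, the derivative $\partial_Y^jU(X_l,\cdot)$ vanishes somewhere in the closed interval between them. Dividing by $X_l^{d-j}$ and letting $l\to\infty$ gives $\partial_Y^jP(1,0)=0$ for $j\le\min(3,d)$.

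So the term $cX^{d-j}Y^j$ of $P$ with $c\ne0$ and least $j$ has $j\ge4$. The coefficient of $X^{d-j}Y^{j-4}$ on the left of (12) is then $c\,j(j-1)(j-2)(j-3)\ne0$, a contradiction. ∎

## 6. Ellipses and off-centre disks

We deduce Theorems 1–3 of [2] from Theorem B. Each domain below has an axis of symmetry through the origin, which supplies $\theta_0$. Each has positive curvature, so $\sigma=\sin\alpha$ may be regarded as a function of $\omega$. Since $dT_\pm/d\omega=1\pm\sigma_\omega/\sqrt{q-\sigma^2}$, hypothesis (H) becomes
$$\sigma^2+\sigma_\omega^2<q .$$

**Centred ellipse of eccentricity $\varepsilon>0$.** Put $\gamma=1-\varepsilon^2$. The point with normal $\mathbf e_\omega$ is a positive multiple of $(\cos\omega,\gamma\sin\omega)$, a vector of length $Q\ge\gamma$. Thus
$$\sigma=-\frac{\varepsilon^2\cos\omega\sin\omega}{Q},\qquad |\sigma_\omega|=\frac{\varepsilon^2|\cos^4\omega-\gamma^2\sin^4\omega|}{Q^3}\le\frac{\varepsilon^2\max(\cos^2\omega,\sin^2\omega)}{Q}.$$
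So $\sigma^2+\sigma_\omega^2\le\varepsilon^4/\gamma^2$, and (H) holds if $\varepsilon^2<n/(1+n)$. This gives [2, Theorem 1].

**Disk of radius $R$ centred at $(\delta R,0)$, with $0<\delta<1$.** Here $\sigma=-\delta\sin\theta$, so $|\alpha'|\le\delta$ and $\omega'\ge1-\delta$. Hence $\sigma^2+\sigma_\omega^2\le\delta^2/(1-\delta)^2$, and (H) holds if $\delta<n/(1+n)$. This contains the range in [2, Theorem 2].

**Ellipse of eccentricity $\varepsilon>0$ with a focus at the origin.** Here $\tan\alpha=\varepsilon\sin\theta/(1+\varepsilon\cos\theta)$, which rearranges to $\sigma=\varepsilon\sin\omega$. So (H) means $\varepsilon^2<q$. The range in [2, Theorem 3] is $\varepsilon^2<q$ or $\varepsilon^2<\frac34-\frac1{4n}$, depending on $q$. It is covered because
$$q-\Big(\frac34-\frac1{4n}\Big)=\frac{(n+1)(2n-1)^2}{4n}\ge0 .$$
Xiao [3, Theorem 1] also treats some of these ellipses with $\varepsilon^2\ge q$. They lie outside (H) and are not covered here.
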